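\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\kbar}{\overline\kappa}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Finite self-maps of affine surfaces via vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\C^2$ is the only smooth complex affine surface with finite
fundamental group that has a proper self-map of degree $d>1$. This completes
the classification of smooth affine surfaces with proper self-maps, answering a
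question of Gurjar and Zhang. More generally, a normal affine surface whose
smooth locus has finite fundamental group has such a map exactly when it is a
quotient of $\C^2$ by a finite linear group. The proof rests on a degree bound
for finite maps, which comes from dividing line bundles on a thickening of the
curve at infinity and applying Kawamata--Viehweg vanishing.
\end{abstract}

\section{Introduction}

Few varieties have a finite self-map of degree greater than one. For example,
Nakayama \cite{nakayama} proved that a smooth projective rational surface with
such a map is toric. Gurjar and Zhang \cite{GZ} asked for the classification of
the smooth complex \emph{affine} surfaces $X$ with a proper (equivalently,
finite) morphism $f:X\to X$ of degree $d>1$. They obtained it when the
logarithmic Kodaira dimension $\kbar(X)$ is nonnegative or $\pi_1(X)$ is
infinite. In these cases $X$ is the quotient of $\Delta\times\C$ or
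$\Delta\times\C^*$ by a free action of a finite group, where $\Delta$ is a
smooth curve. The same class of maps has since been studied by Jia, Shibata, Xie
and Zhang \cite{JSXZ} in connection with arithmetic dynamics.

This leaves the surfaces with $\kbar(X)=-\infty$ and finite fundamental group.
They include the Danielewski surfaces $x^ry=p(z)$, the complement of a conic in
$\PP^2$, and all the pseudo-planes. These examples have infinite-dimensional
automorphism groups, and Dubouloz and Palka \cite{DP} found that many of them
have non-proper \'etale self-maps of arbitrarily large degree. We will see that,
apart from the plane, none of the remaining surfaces has a proper self-map of
degree $d>1$. The argument allows singularities. We work over $\C$ and write
$X_\reg$ for the smooth locus of $X$.

\begin{thm}\label{main}
Let $X$ be a normal affine surface with $\pi_1(X_\reg)$ finite. Then $X$ has a
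finite self-map of degree $d>1$ if and only if $X\cong\C^2/G$ for a finite
subgroup $G\subset\GL_2(\C)$.
\end{thm}

For smooth surfaces this characterizes the plane and, together with \cite{GZ},
answers the question in full.

\begin{cor}\label{plane}
A smooth affine surface with finite fundamental group and a finite self-map of
degree $d>1$ is isomorphic to $\C^2$.
\end{cor}

\begin{cor}\label{list}
A smooth affine surface has a finite self-map of degree $d>1$ if and only if it
is isomorphic to $(\Delta\times\C)/G$ or $(\Delta\times\C^*)/G$, where $\Delta$
is a smooth affine curve and $G$ is a finite group acting freely. In particular,
$\C^2$ is the only such surface with positive Euler characteristic.
\end{cor}

The obstruction to self-maps is a lattice attached to the curve at infinity. A
{\bf model} of a normal affine surface $X$ is a smooth projective surface $S$
with a reduced simple normal crossing divisor $D$ and a proper birational
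morphism $S-D\to X$. An irreducible curve on $S$ is {\bf interior} if it misses
$D$. The interior curves are the ones contracted in $X$, so there are finitely
many and their intersection matrix is negative definite. Let
$\Lambda(X)\subset\Pic S$ be the group of line bundles $L$ such that
\begin{enumerate}
\item $L|_D$ is trivial, and
\item $L\cdot E=0$ for every interior curve $E$.
\end{enumerate}
With the intersection form, $\Lambda(X)$ is a negative definite lattice which
does not depend on the model (Lemma \ref{models} and Proposition
\ref{lattice}). We write line bundles additively and put $\|L\|^2=-L\cdot L$.

\begin{rmk}\label{quadric}
The affine quadric $Q=\{xy=z^2-1\}$ is the complement of the diagonal in
$\PP^1\times\PP^1$. Thus $\Lambda(Q)$ is generated by $L=\OO(1,-1)$, and
$\|L\|^2=2$. On the other hand $\Lambda(\C^2)=0$.
\end{rmk}

\begin{thm}\label{bound}
For each normal affine surface $Y$ there is a constant $c>0$ with the following
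property. If $f:X\to Y$ is a finite morphism from a normal affine surface, and
$\Lambda(X)$ and $\Lambda(Y)$ have the same rank, then
\[
\deg f\leq \|L\|^2/c^2\qquad\text{for every nonzero } L\in\Lambda(X).
\]
\end{thm}

Applying this to the iterates of a self-map gives:

\begin{cor}\label{zero}
If a normal affine surface $X$ has a finite self-map of degree $d>1$, then
$\Lambda(X)=0$.
\end{cor}

\begin{rmk}\label{sharp}
The quadric shows the limits of these statements.

(a) The bound can be attained. For $Y=Q$ one may take $c^2=2$ (Remark
\ref{constant}). Let $X\subset\PP^1\times\PP^1$ be the complement of the graph of
$z\mapsto z^m$. Then $\Lambda(X)$ is generated by $L=\OO(m,-1)$, with
$\|L\|^2=2m$, and $(z,w)\mapsto(z^m,w)$ is a finite map $X\to Q$ of degree $m$.

(b) Finiteness is needed: $(x,y,z)\mapsto(2xz,2yz,2z^2-1)$ is a dominant
self-map of $Q$ of degree two.

(c) The obstruction is not topological. The quadric is diffeomorphic to the
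total space of $\OO_{\PP^1}(-2)$, which is toric and so has finite self-maps of
every square degree.

(d) In positive characteristic, Frobenius is a finite self-map of $Q$.
\end{rmk}

Corollary \ref{zero} and the structure theory of open surfaces give the simply
connected case.

\begin{thm}\label{simply}
Let $X$ be a normal affine surface with $X_\reg$ simply connected. If $X$ has a
finite self-map of degree $d>1$, then $X\cong\C^2$.
\end{thm}

Let us deduce Theorem \ref{main} and its corollaries. Suppose that
$G=\pi_1(X_\reg)$ is finite and that $f:X\to X$ is finite of degree $d>1$. The
universal cover of $X_\reg$ is algebraic. Normalizing $X$ in its function field
gives a normal affine surface $Y$ with a quotient map $q:Y\to Y/G=X$. Removing
finitely many points from a smooth surface does not change its fundamental
group, so $Y_\reg$ and $W=Y_\reg\cap(fq)^{-1}(X_\reg)$ are simply connected.
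Hence $fq:W\to X_\reg$ lifts through the finite \'etale cover
$q^{-1}(X_\reg)\to X_\reg$. Since $Y$ is normal and affine and $Y-W$ is finite,
the lift extends to a morphism $g:Y\to Y$. The relation $qg=fq$ shows that $g$ is
finite of degree $d$, so $Y\cong\C^2$ by Theorem \ref{simply}. Every finite group
of automorphisms of $\C^2$ is conjugate to a linear group \cite{kambayashi}, and
therefore $X\cong\C^2/G$ with $G\subset\GL_2(\C)$.

If $X$ is smooth, then $G$ acts freely and fixes the origin, so it is trivial.
This proves Corollary \ref{plane}. With the theorem of Gurjar and Zhang quoted
above, it gives the ``only if'' part of Corollary \ref{list}. The self-maps needed
for the two converses are constructed in Proposition \ref{exist}. The last
assertion of Corollary \ref{list} holds because $\chi(\C^*)=0$, and
$\chi(\Delta)\leq0$ unless $\Delta\cong\C$.

The use of a vanishing theorem to restrict self-maps has a precedent in the work
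of Kawakami and Totaro \cite{KT} on Bott vanishing for projective varieties. The
lifting of sections in Lemma \ref{vanish} is the familiar step from the
Grothendieck--Lefschetz theorem. The point specific to our problem is that a
line bundle trivial on the reduced curve at infinity is trivial on a thickening
as soon as one of its multiples is, however large that multiple may be. We do not
classify the singular surfaces with $\pi_1(X_\reg)$ infinite, although Corollary
\ref{zero} applies to them. Section \ref{divide} contains the proof of Theorem
\ref{bound}, and Section \ref{recognize} that of Theorem \ref{simply}.

\section{A Divisibility Argument}\label{divide}

Pulling back by a map of degree $d$ stretches $\Lambda(Y)$ by the factor
$\sqrt d$. When the ranks agree and $d$ is large, a given $L\in\Lambda(X)$ is
therefore the pullback of a very short rational class. We will show that this
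forces $L$ to be trivial. We begin by defining the pullback, writing
$\Lambda(S)$ for the group computed on a model $(S,D)$.

\begin{lem}\label{models}
Let $(S,D)$ and $(S',D')$ be models of normal affine surfaces $X$ and $Y$.
\begin{enumerate}
\item[(a)] If $\sigma:T\to S$ is a composition of point blow-ups and $D_T$ is the
reduced preimage of $D$, then $(T,D_T)$ is a model of $X$ and
$\sigma^*:\Lambda(S)\to\Lambda(T)$ is an isomorphism preserving the intersection
form.
\item[(b)] If $f:X\to Y$ is finite of degree $d$, then for a suitable $T$ as in
(a) it induces a morphism $\phi:T\to S'$ with $\phi^{-1}(D')=D_T$ as sets. The
map $\phi^*$ sends $\Lambda(S')$ into $\Lambda(T)$ and multiplies the
intersection form by $d$.
\end{enumerate}
In particular, $\Lambda(X)$ is independent of the model.
\end{lem}

\begin{proof}
For (a) it is enough to treat the blow-up of one point $p$. It is clear that $T$
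is a model and that $\sigma^*$ embeds $\Lambda(S)$ in $\Lambda(T)$, preserving
the form. The exceptional curve is either interior or contained in $D_T$. So an
element of $\Lambda(T)$ has degree zero on it and can be written $\sigma^*L$,
where $L$ has degree zero on the interior curves of $S$. If $p\notin D$, then
$D_T\cong D$ and $L|_D$ is trivial. If $p\in D$, a nowhere vanishing section of
$\sigma^*L$ on $D_T$ takes a constant value in the fibre $L_p$ along the
exceptional curve. Its restrictions to the one or two branches of $D$ through $p$
thus agree at $p$, and again $L|_D$ is trivial.

For (b), choose $T$ to resolve the indeterminacy of $S\dashrightarrow S'$. The
open sets $T-D_T$ and $T-\phi^{-1}(D')$ are both proper over $Y$, by morphisms
which agree on their intersection. Each is therefore closed in their union, so
they are equal. It follows that $\phi$ maps $D_T$ into $D'$, and maps each
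interior curve to an interior curve or a point. The remaining claims follow from
the projection formula.

When $f$ is the identity, $\phi$ is itself a composition of point blow-ups, so
(a) gives the last assertion.
\end{proof}

The next lemma is a standard consequence of the exponential description of line
bundles on a nonreduced curve (compare \cite{artin}). It is false in positive
characteristic.

\begin{lem}\label{root}
Let $Z$ be an effective divisor on a smooth projective surface, viewed as a
scheme, and let $D=Z_{\mathrm{red}}$. The kernel of $\Pic Z\to\Pic D$ is torsion
free.
\end{lem}

\begin{proof}
Let $\mathcal N\subset\OO_Z$ be the nilradical, and consider the exact sequence
\[
1\to 1+\mathcal N\to\OO_Z^*\to\OO_D^*\to1.
\]
Global units on $D$ are locally constant, so they lift to $Z$. The kernel in
question is thus $H^1(Z,1+\mathcal N)$. As $\mathcal N$ is nilpotent, the
logarithm identifies $1+\mathcal N$ with $\mathcal N$ as sheaves of abelian
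groups. Hence the kernel is a complex vector space.
\end{proof}

We use Kawamata--Viehweg vanishing in the following form, the Serre dual of
\cite[Thm.~9.1.18]{lazarsfeld}. If $P$ is a nef and big $\Q$-divisor on a smooth
projective surface $S$, and the fractional part of $P$ has simple normal crossing
support, then $H^1(S,\OO_S(-\lceil P\rceil))=0$.

\begin{lem}\label{vanish}
Let $(S,D)$ be a model of $X$, let $L\in\Lambda(S)$, and let $B$ be an effective
$\Q$-divisor with support $D$. Assume that
\begin{enumerate}
\item $B-L$ is nef and big, and
\item $L$ is trivial on the scheme $Z=\lceil B\rceil$.
\end{enumerate}
Then $L$ is trivial.
\end{lem}

\begin{proof}
Represent $L$ by an integral divisor. Then $\lceil B-L\rceil=Z-L$, so
$H^1(S,\OO_S(L-Z))=0$. A nowhere vanishing section of $L|_Z$ therefore extends to
a section of $L$ on $S$. Its zero divisor $E$ misses $D$, so $E$ is a sum of
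interior curves and $E^2=L\cdot E=0$. By negative definiteness $E=0$.
\end{proof}

\begin{prop}\label{lattice}
Let $Y$ be a normal affine surface. Then $\Lambda(Y)$ is free of finite rank and
negative definite. Moreover there are a model $(S,D)$ of $Y$, an effective
$\Q$-divisor $H$ with $\lceil H\rceil=D$, and a number $c>0$, such that $H-\xi$
is nef and big for every $\xi\in\Lambda(Y)\otimes\Q$ with $\|\xi\|<c$.
\end{prop}

\begin{proof}
Embed $Y$ as a closed subvariety of an affine space, and choose a model which
maps to its projective closure. The pullback of the hyperplane at infinity is a
nef and big effective divisor with support $D$. Let $H$ be a positive rational
multiple of it with all coefficients at most one.

If $L\in\Lambda(Y)$ is numerically trivial, then Lemma \ref{vanish} with $B=H$
shows that $L$ is trivial. So $\Lambda(Y)$ embeds in the group of divisors modulo
numerical equivalence, which is free of finite rank. It is orthogonal to $H$ and
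$H^2>0$, so it is negative definite by the Hodge index theorem.

By Kodaira's lemma we may write $H\equiv A+F$, where $A$ is an ample and $F$ an
effective $\Q$-divisor. For small $\xi$ the class $A-\xi$ is ample. Then $H-\xi$
is big and has positive degree on every curve outside the support of $F$. Let
$C$ be one of the finitely many components of $F$. If $H\cdot C>0$, then
$(H-\xi)\cdot C>0$ for small $\xi$. If $H\cdot C=0$, then $C$ lies in $D$ or is
interior, so $\xi\cdot C=0$ as well. Thus $H-\xi$ is nef for all small $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Take $(S,D)$, $H$ and $c$ for $Y$ as in Proposition \ref{lattice}. Let
$f:X\to Y$ be finite of degree $d$. Lemma \ref{models} gives a model $(T,D_T)$ of
$X$ and a morphism $\phi:T\to S$ with $\phi^{-1}(D)=D_T$. The map
$\phi^*:\Lambda(Y)\to\Lambda(X)$ multiplies a definite form by $d$, so it is
injective. Since the ranks agree, its image has finite index. Given a nonzero
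$L\in\Lambda(X)$, we can therefore find $n\geq1$ and $M\in\Lambda(Y)$ with
\[
nL=\phi^*M\quad\text{in }\Pic T.
\]
Put $\xi=M/n$, so that $\|\xi\|^2=\|L\|^2/d$. Suppose that $d>\|L\|^2/c^2$, that
is, $\|\xi\|<c$. We check the hypotheses of Lemma \ref{vanish} on $T$ for
$B=\phi^*H$, whose support is $D_T$.

First, $B-L\equiv\phi^*(H-\xi)$ is nef and big, since it is the pullback of a
nef and big class by a generically finite morphism.

Second, the divisor $\phi^*D$ is the scheme-theoretic preimage of $D$. As $M|_D$
is trivial, $nL=\phi^*M$ is trivial on $\phi^*D$. But $L$ is trivial on the
reduced curve $D_T$, so Lemma \ref{root} shows that $L$ itself is trivial on
$\phi^*D$. From $H\leq D$ we get $\lceil B\rceil\leq\phi^*D$, and hence $L$ is
trivial on $\lceil B\rceil$.

Lemma \ref{vanish} now says that $L$ is trivial, a contradiction.
\end{proof}

\begin{rmk}\label{constant}
For the quadric $Q$ we may take $S=\PP^1\times\PP^1$ and let $H=D$ be the
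diagonal. If $\xi$ has bidegree $(t,-t)$, then $\|\xi\|^2=2t^2$, and $H-\xi$ is
ample for $|t|<1$. This gives the value $c^2=2$ used in Remark \ref{sharp}.
\end{rmk}

\section{Recognition of the plane}\label{recognize}

We turn to Theorem \ref{simply}. Two results on open surfaces will be used. The
first is due to Miyanishi--Sugie \cite{MS} and Fujita \cite{fujita} for smooth
$X$, and to Miyanishi--Tsunoda \cite{MT} in general. The second is Miyanishi's
characterization of the plane \cite{miyanishi}. Both are treated in
\cite[Ch.~2 and 3]{open}.

\begin{enumerate}
\item[(A)] Let $X$ be a normal affine surface with $\kbar(X_\reg)=-\infty$. Then
$X_\reg$ has a nonempty Zariski open subset which is isomorphic either to
$C\times\C$ for an affine curve $C$, or to the complement of a finite set in
$\C^2/\Gamma$ for a finite group $\Gamma\subset\GL_2(\C)$ without reflections.
\item[(B)] An affine surface which is factorial, has only constant units, and
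contains a Zariski open subset $C\times\C$ is isomorphic to $\C^2$.
\end{enumerate}

Let $X$ and $f:X\to X$ be as in Theorem \ref{simply}. Fix a normal projective
completion $\overline X$ which is smooth along $D=\overline X-X$, with $D$ a
simple normal crossing divisor. Let $S\to\overline X$ be the minimal resolution.
Then $(S,D)$ is a model of $X$, and $X_\reg$ is obtained from $S$ by removing $D$
and the interior curves. For $m\geq1$ let
\[
V_m=H^0\bigl(\overline X,\OO_{\overline X}(m(K_{\overline X}+D))\bigr).
\]
This is the finite-dimensional space of regular $m$-canonical forms on $X_\reg$
with poles of order at most $m$ along $D$.

\begin{proof}[Proof of Theorem \ref{simply}]
We rely on the two lemmas below. Every logarithmic $m$-canonical form on $X_\reg$
belongs to $V_m$, so Lemma \ref{forms} gives $\kbar(X_\reg)=-\infty$. By Lemma
\ref{factorial}, $X$ is factorial and has only constant units. Let $U\subset X$
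be the open set provided by (A). If $U\cong C\times\C$, then (B) finishes the
proof.

Otherwise $\OO(U)=\C[x,y]^\Gamma$, which has only constant units. An equation of
a curve in $X-U$ would be a nonconstant unit on $U$, so $X-U$ is finite. By
normality $\OO(X)=\OO(U)$, that is, $X\cong\C^2/\Gamma$. Finally
$\Gamma\cong\pi_1(X_\reg)$ is trivial.
\end{proof}

The first lemma is a form of Iitaka's argument that a finite self-map is
unramified when $\kbar\geq0$ \cite[Ch.~11]{iitaka}.

\begin{lem}\label{forms}
$V_m=0$ for all $m\geq1$.
\end{lem}

\begin{proof}
Let $s\in V_m$. The form $f^*s$ is regular off a finite subset of $X_\reg$, hence
on all of $X_\reg$. Take $\phi:T\to S$ as in Lemma \ref{models}(b). Logarithmic
forms pull back to logarithmic forms, so $f^*s$ has poles of order at most $m$
along $D_T$, and in particular along each component of $D$. Thus $f^*$ maps $V_m$
to itself. It is injective, and therefore bijective.

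Suppose that $s\neq0$, and let $R$ be the ramification divisor of $f$, an
effective Weil divisor on $X$. For each $n$ we can write $s=(f^n)^*s_n$ with
$s_n\in V_m$. On $X$ this gives
\[
\operatorname{div}(s)\geq m\bigl(R+f^*R+\dots+(f^{n-1})^*R\bigr).
\]
If $R\neq0$, then each of the $n$ summands is nonzero, because $f$ is finite and
surjective. This is impossible for large $n$, so $R=0$. By purity of the branch
locus, $f^{-1}(X_\reg)\to X_\reg$ is then a connected \'etale cover of degree
$d>1$. This contradicts the simple connectivity of $X_\reg$.
\end{proof}

\begin{lem}\label{factorial}
$X$ is factorial and has only constant units.
\end{lem}

\begin{proof}
The surface $S$ is simply connected, since its Zariski open subset $X_\reg$ is.
Hence $H^1(S,\OO_S)=0$, the group $\Pic S$ is finitely generated, and the
intersection form on $\Pic S\otimes\Q$ is nondegenerate. In the exact sequence
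\[
H^1(S,\OO_S)\to H^1(D,\OO_D)\to H^2(S,\OO_S(-D)),
\]
the last term is dual to $H^0(S,\OO_S(K_S+D))\subset V_1=0$. So
$H^1(D,\OO_D)=0$, which means that the components of $D$ are rational and its
dual graph has no cycles. A line bundle on such a curve is trivial as soon as it
has degree zero on every component.

It follows that $\Lambda(X)$ is the full orthogonal complement in $\Pic S$ of the
components of $D$ and the interior curves. By Corollary \ref{zero} this
complement is zero. These curves therefore span $\Pic S\otimes\Q$, and the class
group $\operatorname{Cl}X=\Pic X_\reg$ is finite.

For every $n\geq1$ the Kummer sequence gives an exact sequence
\[
0\to\OO(X)^*/\OO(X)^{*n}\to H^1(X_\reg,\Z/n\Z)\to(\Pic X_\reg)[n]\to0,
\]
whose middle term vanishes. So the finite group $\operatorname{Cl}X$ is zero, and
$X$ is factorial. Also each unit is an $n$th power for all $n$. Its divisor on
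$S$ is then zero, so it is constant.
\end{proof}

It remains to supply the self-maps promised in Theorem \ref{main} and Corollary
\ref{list}. Such maps are known (see \cite{favre,GZ} for related constructions),
and we include a short argument covering all the cases.

\begin{prop}\label{exist}
Each of the following surfaces has a finite self-map of degree greater than one:
\begin{enumerate}
\item[(a)] $\C^2/G$, where $G\subset\GL_2(\C)$ is finite;
\item[(b)] $(\Delta\times F)/G$, where $\Delta$ is a smooth affine curve, $F$ is
$\C$ or $\C^*$, and the finite group $G$ acts freely.
\end{enumerate}
\end{prop}

\begin{proof}
In each case it suffices to find a $G$-equivariant finite self-map of the cover
of degree greater than one. Put $k=|G|+1$.

(a) Choose a basis $u,v$ of $\C^2$ such that only scalars in $G$ preserve the
line $\C v$. These scalars satisfy $\zeta^k=\zeta$, and the orbit $Gv$ lies on at
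most $|G|$ lines. By interpolation there is a homogeneous polynomial map $\psi$
of degree $k$ with $\psi(\gamma v)=\gamma u$ for all $\gamma\in G$. After
averaging over $G$ we may assume that $\psi$ is equivariant. Since $\psi(v)=u$,
the vectors $w$ and $\psi(w)$ are dependent only for $w$ on finitely many lines.
For a general linear form $\ell$, the invariant form
$h=\prod_{\gamma\in G}\ell\circ\gamma$ vanishes identically on none of these
lines. So for general $a\in\C$ the equivariant map
\[
w\mapsto\psi(w)+a\,h(w)\,w
\]
vanishes only at the origin. Being homogeneous of degree $k$, it is finite of
degree $k^2$.

(b) If $\Delta\times F=\C^2$, then $G$ is trivial and (a) applies. If
$\Delta\times F=(\C^*)^2$, change notation so that $\Delta$ is a point and
$F=(\C^*)^2$. If the factors are $\C$ and $\C^*$, take $F=\C$. Now every morphism
$F\to\Delta$ is constant, so $G$ permutes the fibres over $\Delta$. When $F=\C$,
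the average of the translates of the zero section is a $G$-invariant section,
which we take as the new zero section. In all cases each $\gamma\in G$ then has
the form
\[
(x,t)\mapsto\bigl(\gamma x,\ a_\gamma(x)\rho_\gamma(t)\bigr),
\]
where $a_\gamma$ has invertible values and $\rho_\gamma$ is an automorphism of
the torus $F$, or the identity if $F=\C$. Let $t=s_\gamma(x)$ be the image under
$\gamma$ of the section $t=1$. Since $G$ permutes these sections, the map
\[
(x,t)\mapsto\Bigl(x,\ t\prod_{\gamma\in G}\frac{t}{s_\gamma(x)}\Bigr)
\]
is equivariant. It is finite of degree $k^{\dim F}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin} M.~Artin, Some numerical criteria for contractability of curves
on algebraic surfaces, \emph{Amer. J. Math.} 84 (1962), 485--496.

\bibitem{DP} A.~Dubouloz and K.~Palka, The Jacobian Conjecture fails for
pseudo-planes, \emph{Adv. Math.} 339 (2018); arXiv:1701.01425.

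\bibitem{favre} C.~Favre, Holomorphic self-maps of singular rational surfaces,
\emph{Publ. Mat.} 54 (2010); arXiv:0809.1724.

\bibitem{fujita} T.~Fujita, On Zariski problem, \emph{Proc. Japan Acad. Ser. A}
55 (1979), 106--110.

\bibitem{GZ} R.~V.~Gurjar and D.-Q.~Zhang, Non-singular affine surfaces with
self-maps, arXiv:0802.4323.

\bibitem{iitaka} S.~Iitaka, \emph{Algebraic Geometry}, Graduate Texts in
Mathematics 76, Springer, 1982.

\bibitem{JSXZ} J.~Jia, T.~Shibata, J.~Xie and D.-Q.~Zhang, Endomorphisms of
quasi-projective varieties: towards Zariski dense orbit and Kawaguchi--Silverman
conjectures, arXiv:2104.05339.

\bibitem{kambayashi} T.~Kambayashi, Automorphism group of a polynomial ring and
algebraic group action on an affine space, \emph{J. Algebra} 60 (1979),
439--451.

\bibitem{KT} T.~Kawakami and B.~Totaro, Endomorphisms of varieties and Bott
vanishing, arXiv:2302.11921.

\bibitem{lazarsfeld} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II},
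Springer, 2004.

\bibitem{miyanishi} M.~Miyanishi, An algebraic characterization of the affine
plane, \emph{J. Math. Kyoto Univ.} 15 (1975), 169--184.

\bibitem{open} M.~Miyanishi, \emph{Open Algebraic Surfaces}, CRM Monograph
Series 12, Amer. Math. Soc., 2001.

\bibitem{MS} M.~Miyanishi and T.~Sugie, Affine surfaces containing cylinderlike
open sets, \emph{J. Math. Kyoto Univ.} 20 (1980), 11--42.

\bibitem{MT} M.~Miyanishi and S.~Tsunoda, Non-complete algebraic surfaces with
logarithmic Kodaira dimension $-\infty$ and with non-connected boundaries at
infinity, \emph{Japan. J. Math.} 10 (1984), 195--242.

\bibitem{nakayama} N.~Nakayama, Ruled surfaces with non-trivial surjective
endomorphisms, \emph{Kyushu J. Math.} 56 (2002), 433--446.

\end{thebibliography}

\end{document}
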